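\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3.2cm,right=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qu}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\link}{link}
\newcommand{\Hred}{\widetilde{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{The initial shift of a Stanley-Reisner ideal with a pure resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carey and Katzman showed that every degree type occurs for a Stanley-Reisner ideal with a pure resolution, provided that the initial shift is left free. We estimate how large that shift has to be. For a degree type of length $p$ and sum $D$ we construct an ideal whose initial shift is at most $(8p)^D$, and is polynomial in $D$ when $p$ is fixed. We then show that some degree types force a shift exponential in $D$, so the worst case is $\exp(D^{1+o(1)})$. Finally, we prove that all degree types of length $p$ occur for Cohen-Macaulay Stanley-Reisner rings if and only if $p\leq 2$.
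\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the shifts that can appear in a pure resolution of a monomial ideal.

Let $R=\KK[x_1,\dots,x_n]$, where $\KK$ is any field. A homogeneous ideal $I$ has a \emph{pure resolution} if its minimal free resolution has the form
$$0\rightarrow R(-c_p)^{\beta_p}\rightarrow\dots\rightarrow R(-c_1)^{\beta_1}\rightarrow R(-c_0)^{\beta_0}\rightarrow I\rightarrow 0$$
with every $\beta_i$ positive. Following \cite{CK}, we call $\bd=(d_p,\dots,d_1)$, where $d_i=c_i-c_{i-1}$, the \emph{degree type} of the resolution. We call $c_0$ its \emph{initial shift}. Throughout, $p\geq 1$ and $D=d_1+\dots+d_p$.

Pure resolutions are the building blocks of Boij-S\"oderberg theory. Every increasing sequence of shifts belongs to a pure resolution of some Cohen-Macaulay module \cite{EFW,ES}, and the diagrams of these modules generate the cone of all Betti diagrams \cite{ES,BS}. Much less is known for Stanley-Reisner ideals. The linear case is described by Fr\"oberg \cite{Fro} and by Eagon and Reiner \cite{ER}, and several other classes were treated by Bruns and Hibi \cite{BH}. The only general existence result that we know of is due to Carey and Katzman \cite[Theorem 1.5]{CK} (see also \cite{Carey}): every sequence of positive integers is the degree type of a Stanley-Reisner ideal with a pure resolution.

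That theorem differs from the one for modules in two respects. It does not control the initial shift, and it does not provide the Cohen-Macaulay property. This leaves two questions.

\begin{qu}\label{qu:shift}
Let $c(\bd)$ be the least initial shift of a Stanley-Reisner ideal with a pure resolution of degree type $\bd$. How large is $c(\bd)$? Is it bounded by a polynomial in $D$?
\end{qu}

\begin{qu}\label{qu:CM}
Does every degree type occur for a Stanley-Reisner ideal $I$ such that $R/I$ is Cohen-Macaulay?
\end{qu}

Multiplying an ideal by a new variable raises all its shifts by one. So the initial shifts that occur with degree type $\bd$ are exactly the integers $c_0\geq c(\bd)$. By polarization, neither question changes if arbitrary monomial ideals are allowed.

\subsection{Bounds on the Initial Shift}

No estimate for $c(\bd)$ is stated in \cite{CK}. The general construction given there needs a shift exponential in $d_p$ for each fixed $p\geq 2$, and a shift of size $\exp(\Omega(D^2\log D))$ for some degree types (Remark \ref{rem:compare}). Our main result replaces these by a polynomial and by $\exp(O(D\log D))$ respectively. Put
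$$w_i=\min\left\{(8i)^{d_i-1},\,(8d_i)^{i-1}\right\},\qquad B(\bd)=2\,(p+1)!\,\prod_{i=1}^p w_i .$$

\begin{thm}\label{thm:upper}
For every sequence $\bd=(d_p,\dots,d_1)$ of positive integers there is a Stanley-Reisner ideal with at most $B(\bd)$ generators and initial shift at most $d_1B(\bd)$ which has a pure resolution of degree type $\bd$ over every field. In particular,
$$c(\bd)\leq (8p)^D\qquad\text{and}\qquad c(\bd)\leq 2\,(p+1)!\;8^{\binom p2}\,d_1\prod_{i=2}^p d_i^{\,i-1}.$$
\end{thm}

For the number of generators, each exponent $i-1$ is best possible (Corollary \ref{cor:generators}). For the shift itself we have the following lower bound.

\begin{thm}\label{thm:lower}
Let $p\geq 3$ and $D\geq 10p$. Let $\bd$ be the degree type with $d_2=4p$, $d_p=D-5p+2$ and all other entries equal to $1$. Over every field,
$$c(\bd)>\frac{1}{\sqrt2}\left(\frac{D}{5p}-1\right)^{(p-1)/2}-D-1 .$$
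\end{thm}

Taking $p=\lfloor D/25\rfloor$ shows that no polynomial bound exists. Together, the two theorems determine the logarithm of the worst case up to a factor $O(\log D)$.

\begin{cor}\label{cor:growth}
For all large $D$,
$$2^{D/26}\leq \max\{c(\bd): d_1+\dots+d_p=D\}\leq (8D)^D .$$
\end{cor}

We have not been able to remove this logarithmic factor. Remark \ref{rem:gap} describes what remains open.

The argument behind Theorem \ref{thm:lower} also gives a negative answer to Question \ref{qu:CM} in every codimension $p+1\geq 4$. A construction from design theory gives a positive answer in codimension three.

\begin{thm}\label{thm:CM}
Fix $p\geq 1$ and a field $\KK$. The following are equivalent.
\begin{enumerate}
\item Every $(d_p,\dots,d_1)$ is the degree type of a Stanley-Reisner ideal $I$ with a pure resolution such that $R/I$ is Cohen-Macaulay.
\item $p\leq 2$.
\end{enumerate}
\end{thm}

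Section \ref{sec:tools} collects the tools that we need. Sections \ref{sec:upper}, \ref{sec:lower} and \ref{sec:CM} prove Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:CM} respectively. The existence theorem of \cite{CK} is not used in the proofs.

\section{Concepts and tools}\label{sec:tools}

We write $\langle F_1,\dots,F_m\rangle$ for the simplicial complex generated by $F_1,\dots,F_m$. If the list is empty, this is the \emph{void} complex. The void complex has no faces and no homology, unlike $\{\emptyset\}$. The link of a non-face is void.

Homology has coefficients in $\KK$. We grade the augmented chain complex $C(\Gamma)$ by the cardinality of faces, so that its homology in degree $j$ is $\Hred_{j-1}(\Gamma)$. By Reisner's criterion, a pure complex $\Gamma$ with facets of size $r$ is Cohen-Macaulay if and only if, for every face $\eta$, the homology of $C(\link_\Gamma\eta)$ is concentrated in degree $r-|\eta|$. This property passes to links.

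\subsection{PR Complexes}

Let $\Delta$ be a complex on a set $V$ of size $n$. Its dual Stanley-Reisner ideal $I_{\Delta^*}$ is generated by the monomials $x^{V\setminus F}=\prod_{v\in V\setminus F}x_v$, where $F$ runs over the facets of $\Delta$. Every squarefree monomial ideal arises in this way. The height of $I_{\Delta^*}$ is the least size of a subset of $V$ that is not a face.

\begin{thm}[{Hochster's formula, \cite[Corollary 1.40]{MS}}]
$$\beta_{j,n-s}(I_{\Delta^*})=\sum_{\sigma\in\Delta,\ |\sigma|=s}\dim_\KK\Hred_{j-1}(\link_\Delta\sigma).$$
\end{thm}

\begin{defn}
A pair $(j,s)$ is a \emph{position} of $\Delta$ if $\Hred_{j-1}(\link_\Delta\sigma)\neq0$ for some face $\sigma$ of size $s$.
\end{defn}

Since the resolution in Hochster's formula is minimal, we have the following fact.
\begin{equation}\label{eq:descend}
\text{If $(j,s)$ is a position and $j\geq1$, then so is $(j-1,s')$ for some $s'>s$.}
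\end{equation}
As in \cite{CK}, we call $\Delta$ a \emph{PR complex} of degree type $\bd$ if $I_{\Delta^*}$ has a pure resolution of degree type $\bd$. Equivalently, the positions of $\Delta$ are $(0,s_0),\dots,(p,s_p)$, with $s_{i-1}-s_i=d_i$. In this case $c_i=n-s_i$, and $\Delta$ has $\beta_0$ facets, all of size $s_0$.

\begin{lem}\label{lem:link}
Let $\Delta$ be PR of degree type $(d_p,\dots,d_1)$, and let $1\leq i\leq p$. There is a PR complex of degree type $(d_i,\dots,d_1)$ on a set of size $c_i$ which has at most as many facets as $\Delta$.
\end{lem}
\begin{proof}
Choose $\sigma$ with $\Hred_{i-1}(\link_\Delta\sigma)\neq0$, and regard $\link_\Delta\sigma$ as a complex on $V\setminus\sigma$. Its links are links in $\Delta$ of faces containing $\sigma$. So its positions are among the pairs $(j,s_j-s_i)$ with $j\leq i$, and all of these occur by \eqref{eq:descend}.
\end{proof}

\subsection{The Graph of First Syzygies}

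\begin{lem}\label{lem:graph}
Let $\Delta$ be PR of degree type $\bd$. There is a connected graph $G$ with $\beta_1$ edges, whose vertices are the facets of $\Delta$, with the following properties.
\begin{enumerate}
\item If $F$ and $F'$ are adjacent, then $|F\setminus F'|=d_1$.
\item Each facet $F$ has a nonempty subset of size at most $\deg_G F$ that lies in no other facet.
\end{enumerate}
\end{lem}
\begin{proof}
Let $e_F$ be the basis element that maps to $x^{V\setminus F}$. The first syzygies of $I_{\Delta^*}$ are generated by the Taylor relations
$$T_{F,F'}=x^{F\setminus F'}e_F-x^{F'\setminus F}e_{F'} .$$
Choose a minimal generating set among them, and let the corresponding pairs be the edges of $G$. There are $\beta_1$ chosen relations and each has degree $c_1$, which gives (1). Setting all variables equal to $1$ shows that the vectors $e_F-e_{F'}$ belonging to edges span all such differences. Hence $G$ is connected. It has at least two vertices because $p\geq1$.

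For (2), pick a vertex in $F\setminus F'$ for each neighbour $F'$ of $F$, and let $\pi$ be the set of vertices picked. Let $F''\neq F$ be a facet. Express $T_{F,F''}$ in terms of the chosen relations and compare coefficients of $e_F$. This shows that $x^{F\setminus F''}$ is divisible by $x^{F\setminus F'}$ for some neighbour $F'$. Therefore $\pi\not\subseteq F''$.
\end{proof}

\section{Pure Resolutions with Bounded Initial Shift}\label{sec:upper}

We keep the overall plan of \cite[Section 5]{CK}. We start from the boundary of a simplex, and raise the entries $d_p,d_{p-1},\dots,d_1$ in turn by adding vertices indexed by faces. Two new ingredients keep the complexes small. First, each entry is raised to its final value in one step. Second, we only modify a small part of each link, which carries all of its homology. The record of these parts is called a frame.

\subsection{Defining the Complexes}

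\begin{defn}\label{def:frame}
Let $\Delta$ be a pure complex with facets of size $r$, and let $a\geq0$. Let $\cF$ be a set of pairs $(\sigma,F)$ in which $F$ is a facet, $\sigma\subseteq F$ and $|F\setminus\sigma|\leq a$. For each face $\sigma$ put
$$K_\sigma=\langle F\setminus\sigma:(\sigma,F)\in\cF\rangle\subseteq\link_\Delta\sigma .$$
We call $\cF$ an \emph{$a$-frame} if the following conditions hold.
\begin{itemize}
\item[(F1)] If $(\sigma,F)\in\cF$ and $\sigma\subseteq\tau\subseteq F$, then $(\tau,F)\in\cF$.
\item[(F2)] Each $K_\sigma$ is void or Cohen-Macaulay.
\item[(F3)] If $|\sigma|\geq r-a$, then the inclusion $K_\sigma\subseteq\link_\Delta\sigma$ induces an isomorphism on reduced homology.
\end{itemize}
The \emph{weight} of $\cF$ is $W(\cF)=\sum_{(\sigma,F)\in\cF}|F\setminus\sigma|!$.
\end{defn}

By (F3), a frame contains $(F,F)$ for every facet $F$. So $\Delta$ has at most $W(\cF)$ facets. If $a\geq1$, then the pairs with $|F\setminus\sigma|\leq a-1$ form an $(a-1)$-frame, whose weight is at most $W(\cF)$.

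\begin{ex}\label{ex:simplex}
The boundary of the $p$-simplex is PR of degree type $(1,\dots,1)$, with $p$ entries. The set of all pairs $(\sigma,F)$ with $\emptyset\neq\sigma\subseteq F$ is a $(p-1)$-frame. Its weight is
$$(p+1)\sum_{k=0}^{p-1}\binom pk k!<2\,(p+1)! .$$
\end{ex}

Until the end of Section \ref{sub:count}, fix $\Delta$, an $a$-frame $\cF$ and an integer $t\geq1$. Let $P$ be the set of faces $\sigma$ for which $K_\sigma$ is not void. Introduce \emph{new vertices} $u_{\sigma,k}$ for $\sigma\in P$ and $1\leq k\leq t$. We call $\sigma$ the \emph{index} of $u_{\sigma,k}$.

A \emph{multichain} is a sequence $\mu=(\sigma_1\subseteq\dots\subseteq\sigma_t)$ of elements of $P$. We write $\mu(\sigma)$ for the number of times that $\sigma$ occurs in $\mu$, and put
$$U_\mu=\{u_{\sigma,k}:1\leq k\leq\mu(\sigma)\}.$$
Thus $|U_\mu|=t$. For a set $U$ of new vertices, let $U^\circ$ consist of those $u_{\sigma,k}$ for which $u_{\sigma,1},\dots,u_{\sigma,k}$ all lie in $U$.

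\begin{defn}\label{def:op}
A pair $(\mu,F)$, with $\mu$ a multichain and $F$ a facet, is \emph{admissible} if $(\sigma_1,F)\in\cF$ and $\sigma_t\subseteq F$. Define
$$\Delta'=\langle F\cup U_\mu:(\mu,F)\text{ admissible}\rangle .$$
Let $\cF'$ be the set of pairs $(\tau\cup U,\,F\cup U_\mu)$ such that $(\mu,F)$ is admissible and
$$\sigma_t\subseteq\tau\subseteq F,\qquad U\subseteq U_\mu,\qquad |\tau|+|U^\circ|\geq r+t-a .$$
\end{defn}

The complex $\Delta'$ is pure with facets of size $r+t$, and it contains $\Delta$.

\begin{ex}
Let $\Delta$ be the boundary of a triangle, with the $1$-frame of Example \ref{ex:simplex}. The multichains that are admissible with the edge $F$ are $(F,\dots,F)$ and $(v,\dots,v,F,\dots,F)$, where $v\in F$ is repeated between $1$ and $t$ times. So $\Delta'$ has $3(2t+1)$ facets. By the next proposition it is PR of degree type $(t+1,1)$.
\end{ex}

\begin{prop}\label{prop:op}
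The set $\cF'$ is an $a$-frame of $\Delta'$. If $a<p$ and $\Delta$ is PR of degree type $(d_p,\dots,d_{a+1},1,\dots,1)$, then $\Delta'$ is PR of degree type $(d_p,\dots,d_{a+1}+t,1,\dots,1)$.
\end{prop}

\subsection{Links}

For $\tau\in\Delta$ define
$$N_\tau=\langle (F\setminus\tau)\cup U_\mu:(\mu,F)\text{ admissible},\ \sigma_t\subseteq\tau\subseteq F\rangle\subseteq\link_{\Delta'}\tau .$$
For $\sigma\in P$ with $\sigma\subseteq\tau$, define
$$K_{\sigma,\tau}=\langle F\setminus\tau:(\sigma,F)\in\cF,\ \tau\subseteq F\rangle=\link_{K_\sigma}(\tau\setminus\sigma).$$
By (F2), $K_{\sigma,\tau}$ is void or Cohen-Macaulay with facets of size $r-|\tau|$. By (F1), it is contained in $K_\tau$.

Call a set $U'$ of new vertices \emph{allowed} if it is empty or lies in some $U_\mu$. For a nonempty allowed set, let $\min U'$ and $\max U'$ be the smallest and largest index occurring in it. Such a set lies in some $U_\mu$ with $\sigma_1=\min U'$ and $\sigma_t=\max U'$. Together with (F1), this gives the following two descriptions.

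First, put $L(\emptyset)=\Delta$, and for nonempty allowed $U'$ put
$$L(U')=\langle F:(\min U',F)\in\cF,\ \max U'\subseteq F\rangle .$$
The faces of $\Delta'$ are the sets $\rho\cup U'$ with $U'$ allowed and $\rho\in L(U')$.

Second, the faces of $N_\tau$ are the faces of $K_\tau$ together with the sets
\begin{equation}\label{eq:N}
A\cup U',\qquad U'\neq\emptyset\text{ allowed},\quad \max U'\subseteq\tau,\quad A\in K_{\min U',\tau}.
\end{equation}

\begin{lem}\label{lem:reduce}
Let $\tau\cup U$ be a face of $\Delta'$, where $\tau\in\Delta$ and $U$ consists of new vertices.
\begin{enumerate}
\item If $|\tau|<r-a$, then $\link_{\Delta'}(\tau\cup U)$ is acyclic when $U\neq\emptyset$, and has the homology of $\link_\Delta\tau$ when $U=\emptyset$.
\item If $|\tau|\geq r-a$, then the inclusion $\link_{N_\tau}U\subseteq\link_{\Delta'}(\tau\cup U)$ induces an isomorphism on reduced homology.
\end{enumerate}
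\end{lem}
\begin{proof}
The faces of $\Lambda=\link_{\Delta'}(\tau\cup U)$ are the sets $A\cup(U'\setminus U)$, where $U'\supseteq U$ is allowed and $A\in\link_{L(U')}\tau$. Those for which $U'=\emptyset$ or $\max U'\subseteq\tau$ form a subcomplex $M$, which may be void.

Filter $C(\Lambda)/C(M)$ by $|U'|$. The successive quotients are direct sums of shifts of the complexes $C(\link_{L(U')}\tau)$ with $\max U'\not\subseteq\tau$. Every facet of $L(U')$ contains $\max U'$, so each of these links is void or a cone. Hence $M\subseteq\Lambda$ induces an isomorphism on reduced homology.

If $|\tau|<r-a$, then no element of $P$ is contained in $\tau$. So $M$ is void when $U\neq\emptyset$, and equals $\link_\Delta\tau$ when $U=\emptyset$. This proves (1).

Now let $|\tau|\geq r-a$. If $\max U'\subseteq\tau$, then $\link_{L(U')}\tau=K_{\min U',\tau}$. Comparing with \eqref{eq:N}, we find that $M=\link_{N_\tau}U$ when $U\neq\emptyset$. When $U=\emptyset$ we find that
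$$C(M)/C(N_\tau)=C(\link_\Delta\tau)/C(K_\tau),$$
which is exact by (F3). This proves (2).
\end{proof}

\begin{lem}\label{lem:core}
Suppose that $N_\tau$ is not void, and put $m=r-|\tau|$. If $\Hred_{j-1}(\link_{N_\tau}\eta)\neq0$, then
$$j=m+t-|\eta|\qquad\text{and}\qquad j\leq a .$$
In particular, $N_\tau$ is Cohen-Macaulay.
\end{lem}
\begin{proof}
Since $N_\tau$ is not void, (F1) gives $\tau\in P$. In this proof $\mu$ runs over the multichains with $\sigma_t\subseteq\tau$. Put
$$R_\mu=\{u_{\sigma,\mu(\sigma)}:\sigma\neq\tau,\ \mu(\sigma)>0\}.$$
The distinct members of $\mu$ other than $\tau$ have distinct sizes between $r-a$ and $|\tau|-1$. Hence
\begin{equation}\label{eq:R}
|R_\mu|\leq a-m .
\end{equation}

Let $U'$ be an allowed set all of whose indices are contained in $\tau$. There is exactly one $\mu$ with $R_\mu\subseteq U'\subseteq U_\mu$. Indeed, for $\sigma\neq\tau$ the multiplicity $\mu(\sigma)$ must be the largest $k$ with $u_{\sigma,k}\in U'$, or $0$ if there is none, and $\mu(\tau)$ makes the total equal to $t$. Passing to a subset of $U'$ either leaves $\mu$ unchanged or strictly increases $\mu(\tau)$.

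If $R_\mu\neq\emptyset$, then $\min U'=\sigma_1$. Otherwise $\sigma_1=\tau$, and $K_{\tau,\tau}=K_\tau$. So in both cases, $A\cup U'$ is a face of $N_\tau$ exactly when $A\in K_{\sigma_1,\tau}$.

Write $\eta=A_0\cup U_0$, where $U_0$ is the set of new vertices in $\eta$. Filter $C(\link_{N_\tau}\eta)$ by decreasing values of $\mu(\tau)$. The successive quotients are direct sums of the complexes
$$C(\link_{K_{\sigma_1,\tau}}A_0)\otimes E_\mu ,$$
where $E_\mu$ has as basis the sets $U'\setminus U_0$ with $R_\mu\cup U_0\subseteq U'\subseteq U_\mu$.

The first factor can have homology only in degree $m-|A_0|$. The second factor is zero, or is a shift of the chain complex of the full simplex on $U_\mu\setminus(R_\mu\cup U_0)$. It is therefore exact unless $R_\mu\cup U_0=U_\mu$. In that case it is a copy of $\KK$ in degree $t-|U_0|$, and $t-|U_0|\leq|R_\mu|$.

So homology can occur only in degree $j=(m-|A_0|)+(t-|U_0|)$, and then $j\leq m+|R_\mu|\leq a$ by \eqref{eq:R}. The last assertion follows because the facets of $N_\tau$ have size $m+t$.
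\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:op}]
Every pair in $\cF'$ consists of a facet and a subset omitting at most $a$ of its vertices. Condition (F1) holds because $U^\circ$ grows with $U$.

Let $\rho=\tau\cup U$ be a face of $\Delta'$ with $|\rho|\geq r+t-a$, and let $K'_\rho$ be the complex that $\cF'$ assigns to it. Since $|U|\leq t$, we have $|\tau|\geq r-a$. There are two cases.
\begin{itemize}
\item If $|\tau|+|U^\circ|\geq r+t-a$, then $K'_\rho=\link_{N_\tau}U$. Here (F2) follows from Lemma \ref{lem:core}, and (F3) from Lemma \ref{lem:reduce}(2).
\item Otherwise $K'_\rho$ is void and $U\neq U^\circ$. So $U$ contains some $u_{\sigma,k+1}$ but not $u_{\sigma,k}$. Then $\link_{\Delta'}\rho$ is a cone with apex $u_{\sigma,k}$, and (F2) and (F3) hold again.
\end{itemize}
Thus $\cF'$ is an $a$-frame.

Now suppose that $\Delta$ is PR of the stated degree type. Then $s_j=r-j$ for $j\leq a$, and $s_j<r-a$ for $j>a$. By Lemma \ref{lem:reduce}(1), the faces $\tau\cup U$ with $|\tau|<r-a$ give exactly the positions $(j,s_j)$ with $a<j\leq p$. By Lemmas \ref{lem:reduce}(2) and \ref{lem:core}, the other faces can only give positions $(j,r+t-j)$ with $j\leq a$. All of these occur, by \eqref{eq:descend}. So $s_0,\dots,s_a$ have increased by $t$, while $s_{a+1},\dots,s_p$ are unchanged.
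\end{proof}

\subsection{The Weight of the New Frame}\label{sub:count}

\begin{lem}\label{lem:weight}
We have $W(\cF')\leq\big(8\max\{a,t\}\big)^{\min\{a,t\}}\,W(\cF)$.
\end{lem}
\begin{proof}
Fix $(\sigma,F)\in\cF$ and put $k=|F\setminus\sigma|\leq a$. We bound the total weight of the pairs $(\tau\cup U,F\cup U_\mu)\in\cF'$ with $\sigma_1=\sigma$, and compare it with $k!$. Such a multichain $\mu$ is specified by saying, for each vertex of $F\setminus\sigma$, in which of $\sigma_2,\dots,\sigma_t$ it first appears, if any.

\emph{Case $t\geq a$.} There are $t^k$ multichains. Fix one of them. The set $\tau\cup U^\circ$ is obtained from $F\cup U_\mu$ by at most $a$ deletions. Each deletion removes either a vertex of $F\setminus\sigma_t$, or the last remaining new vertex with a given index. The number of distinct members of $\mu$ is at most $|\sigma_t\setminus\sigma|+1$, so there are at most $k+1\leq a+1$ kinds of deletion.

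Counting multisets, there are at most $\binom{2a+1}{a}\leq4^a$ possibilities for $\tau\cup U^\circ$. Each of them leaves at most $2^a$ possibilities for $U$. The total weight is therefore at most
$$t^k\,8^a\,a!\leq t^k\,8^a\,a^{a-k}\,k!\leq(8t)^a\,k! .$$

\emph{Case $t<a$.} There are $\binom kl(t-1)^{k-l}$ multichains with $|F\setminus\sigma_t|=l$, where $0^0=1$. For each of them, the omitted vertices form a subset of $(F\setminus\sigma_t)\cup U_\mu$. This set has size $l+t$, so these pairs have total weight at most $\sum_j\binom{l+t}{j}j!\leq e\,(l+t)!$. Summing over $l$ gives at most
$$e\,k!\sum_{l=0}^k\frac{(t-1)^{k-l}}{(k-l)!}\cdot\frac{(l+t)!}{l!}\leq e^t(a+t)^t\,k!\leq(8a)^t\,k! .\qedhere$$
\end{proof}

\subsection{Proving Theorem \ref{thm:upper}}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Start with the complex and the frame of Example \ref{ex:simplex}, and carry out steps $i=p,p-1,\dots,1$. Before step $i$ we have a PR complex of degree type $(d_p,\dots,d_{i+1},1,\dots,1)$ with an $(i-1)$-frame. If $d_i>1$, apply Definition \ref{def:op} with $a=i-1$ and $t=d_i-1$. By Proposition \ref{prop:op}, we now have a PR complex of degree type $(d_p,\dots,d_i,1,\dots,1)$ with an $(i-1)$-frame. If $i>1$, restrict this frame to an $(i-2)$-frame and continue.

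By Lemma \ref{lem:weight}, step $i$ multiplies the weight by at most $(8\max\{i,d_i\})^{\min\{i,d_i\}-1}$. This number equals $w_i$, because $\log(8x)/(x-1)$ is decreasing for $x>1$. So the final complex $\Delta$ is PR of degree type $\bd$ and has $\beta_0\leq B(\bd)$ facets. The construction does not depend on $\KK$.

Take $V$ to be the union of the facets. Order the facets so that each one after the first is adjacent to an earlier one in the graph of Lemma \ref{lem:graph}. Each facet after the first then contributes at most $d_1$ further vertices, and so
$$c_0=|V|-s_0\leq d_1(\beta_0-1)\leq d_1B(\bd).$$

The second displayed bound in the theorem follows from $w_i\leq(8d_i)^{i-1}$. For the first, use $w_i\leq(8p)^{d_i-1}$ for $i\geq2$, together with $d_1w_1=d_1\leq(8p)^{d_1-1}$ and $2(p+1)!\leq(8p)^p$.
\end{proof}

\begin{rem}\label{rem:compare}
The construction in \cite{CK} begins by applying an operation $\phi_p$ to the boundary of the $p$-simplex $d_p-1$ times. Each application creates a vertex for every facet $F$, and a facet for every saturated chain of $p$ faces ending at $F$. There are at least $p!$ such chains for each $F$. So for $d_p\geq2$ the resulting initial shift is at least $(p!)^{d_p-2}-D$. For $\bd=(p+1,1,\dots,1)$ this is $\exp(\Omega(D^2\log D))$. Much smaller complexes are given in \cite{CK,Carey} for special degree types, including those with only one entry greater than $1$.
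\end{rem}

\section{Degree Types That Force a Large Shift}\label{sec:lower}

The lower bound comes from two effects. A large value of $d_p$ forces many generators. A large value of $d_2/d_1$ forces the graph of first syzygies to be sparse, and then many generators are each identified by just two variables.

\subsection{Ratios of Betti Numbers}

We use the following result of Boij and S\"oderberg, which builds on \cite{ES}.

\begin{thm}[\cite{BS}]\label{thm:BS}
For integers $b_0<\dots<b_k$ with $k\geq0$, let $\pi(b_0,\dots,b_k)$ be the diagram whose entry in homological degree $i$ and internal degree $b_i$ is $\prod_{j\neq i}|b_j-b_i|^{-1}$, and whose other entries are zero. The Betti diagram of every finitely generated graded $R$-module is a nonnegative linear combination of such diagrams.
\end{thm}

The next two quantities depend only on the degree type:
$$\theta(\bd)=\prod_{j=2}^{p}\frac{c_j-c_0}{c_j-c_1},\qquad\gamma(\bd)=\prod_{j=1}^{p-1}\frac{c_p-c_j}{c_j-c_0}.$$

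\begin{lem}\label{lem:ratios}
Every pure resolution of degree type $\bd$ satisfies $\beta_1\leq\theta(\bd)\beta_0$ and $\beta_0\geq\gamma(\bd)$.
\end{lem}
\begin{proof}
Only the diagrams $\pi(c_0,\dots,c_k)$ with $0\leq k\leq p$ can appear in the decomposition. For $k\geq1$, the ratio of the entries in homological degrees $1$ and $0$ is
$$\prod_{j=2}^k\frac{c_j-c_0}{c_j-c_1}\leq\theta(\bd),$$
and for $k=0$ this ratio is zero. This gives the first inequality.

Only $\pi(c_0,\dots,c_p)$ contributes to $\beta_p$, and the ratio of its first entry to its last is $\gamma(\bd)$. Hence $\beta_0\geq\gamma(\bd)\beta_p\geq\gamma(\bd)$.
\end{proof}

\begin{cor}\label{cor:generators}
Fix $p$, an index $i$, and all entries of $\bd$ other than $d_i$. As $d_i\to\infty$, the least number of generators of a Stanley-Reisner ideal with a pure resolution of degree type $\bd$ is $\Theta(d_i^{\,i-1})$.
\end{cor}
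\begin{proof}
The upper bound is Theorem \ref{thm:upper}. The lower bound is trivial for $i=1$. For $i\geq2$, Lemmas \ref{lem:link} and \ref{lem:ratios} give
$$\beta_0\geq\gamma(d_i,\dots,d_1)\geq\left(\frac{d_i}{d_1+\dots+d_{i-1}}\right)^{i-1}.\qedhere$$
\end{proof}

\subsection{Proving Theorem \ref{thm:lower}}

\begin{prop}\label{prop:sqrt}
If $\theta(\bd)\leq5/4$, then $c(\bd)>\sqrt{\gamma(\bd)/2}-D-1$.
\end{prop}
\begin{proof}
Take an ideal with initial shift $c(\bd)$, and put $n=c(\bd)+D$. By Lemma \ref{lem:link}, there is a PR complex $\Delta$ of degree type $\bd$ on a set of size $n$. Let $\beta_0$ and $\beta_1$ be the Betti numbers of $I_{\Delta^*}$, and let $G$ be the graph of Lemma \ref{lem:graph}.

Suppose that $N$ facets have degree at most $2$ in $G$. Every degree is at least $1$, so Lemma \ref{lem:ratios} gives
$$N+3(\beta_0-N)\leq2\beta_1\leq\tfrac52\beta_0 .$$
Hence $N\geq\beta_0/4\geq\gamma(\bd)/4$. By Lemma \ref{lem:graph}(2), each of these $N$ facets contains a set of one or two vertices that lies in no other facet. Therefore $N\leq\binom{n+1}2<(n+1)^2/2$, and the result follows.
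\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For this degree type we have $c_1-c_0=1$, $c_p-c_0=D$, and $c_j-c_0=4p+j-1$ for $2\leq j\leq p-1$. The product defining $\theta$ telescopes, and gives
\begin{equation}\label{eq:theta}
\theta(\bd)=\frac{5p-2}{4p}\cdot\frac{D}{D-1}\leq\frac{5p-1}{4p}<\frac54 .
\end{equation}
Since $c_j-c_0\leq5p$ for all $j<p$, we also have $\gamma(\bd)\geq(D/5p-1)^{p-1}$. Now apply Proposition \ref{prop:sqrt}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
The upper bound follows from Theorem \ref{thm:upper}, since $p\leq D$. For the lower bound take $p=\lfloor D/25\rfloor$ in Theorem \ref{thm:lower}. Then $D/5p-1\geq4$, so $c(\bd)>2^{p-3/2}-D-1$.
\end{proof}

\begin{rem}\label{rem:gap}
The degree types in Theorem \ref{thm:lower} have only two entries greater than $1$. For every such type, Theorem \ref{thm:upper} gives $c(\bd)\leq D^{O(p)}$. So within this class the worst case is $D^{\Theta(p)}$ whenever $p$ is large and $D\geq p^2$.

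For general degree types a gap remains. We do not know whether the maximum in Corollary \ref{cor:growth} is $2^{O(D)}$. For fixed $p\geq4$, our results place the exponent of its polynomial growth in $D$ between $(p-1)/2$ and $\binom p2+1$.
\end{rem}

\section{Cohen-Macaulay Rings}\label{sec:CM}

If $I$ has a pure resolution of degree type $(d_p,\dots,d_1)$, then $R/I$ has projective dimension $p+1$. So $R/I$ is Cohen-Macaulay exactly when $I$ has height $p+1$.

\subsection{A Bound on the Height}

\begin{prop}\label{prop:height}
A Stanley-Reisner ideal with a pure resolution of degree type $\bd$ has height at most $2\theta(\bd)+1$.
\end{prop}
\begin{proof}
Write the ideal as $I_{\Delta^*}$. By Lemma \ref{lem:ratios}, some facet $F$ has degree at most $2\theta(\bd)$ in the graph of Lemma \ref{lem:graph}. So some set $\pi\subseteq F$ of size at most $2\theta(\bd)$ lies in no other facet. For any vertex $v\notin F$, the set $\pi\cup\{v\}$ is then a non-face.
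\end{proof}

\begin{ex}
For $\bd=(1,k,1)$ we have $\theta(\bd)=1+2/k$. So when $k\geq5$ the height is at most $3$, and no Stanley-Reisner ring with this degree type is Cohen-Macaulay, whatever the initial shift.
\end{ex}

\subsection{Defining the Complexes in Codimension Three}

Fix a degree type $(d_2,d_1)=(g,b)$. We want a PR complex of this degree type in which every two vertices form an edge. We build it from cyclic strips, which may be compared with the cycle complexes of \cite{Carey}.

Call a complex \emph{good} if each of its positions is one of
$$(0,g+b),\qquad(1,g),\qquad(1,0),\qquad(2,0).$$
A connected good complex does not have the position $(1,0)$, and so it is PR.

\begin{lem}\label{lem:glue}
Let $\Gamma_1$ and $\Gamma_2$ be good. Suppose that $\Gamma_1\cap\Gamma_2$ is $\{\emptyset\}$, or is a disjoint union of simplices with $g$ vertices each. Then $\Gamma_1\cup\Gamma_2$ is good.
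\end{lem}
\begin{proof}
Let $(j,s)$ be a position of the union. By the Mayer-Vietoris sequence of the links, either $(j,s)$ is a position of $\Gamma_1$ or $\Gamma_2$, or $(j-1,s)$ is a position of $\Gamma_1\cap\Gamma_2$. The positions of the intersection are among $(0,0)$, $(0,g)$ and $(1,0)$.
\end{proof}

\begin{defn}
Put $\ell=3b(g+b)$. The \emph{strip} $\Sigma$ is the complex on $\ZZ/\ell g$ with facets $F_j=\{jb+1,\dots,jb+g+b\}$. Its \emph{blocks} are the sets $B_k=\{kg+1,\dots,kg+g\}$ for $0\leq k<\ell$.
\end{defn}

The blocks partition the vertices, and $B_k\subseteq F_{\lfloor kg/b\rfloor}$. Note also that $B_0\cup\{g+1\}\subseteq F_0$.

\begin{lem}
The strip is good.
\end{lem}
\begin{proof}
Let $\sigma$ be a nonempty face. The facets containing $\sigma$ form a run of consecutive $F_j$ inside a proper arc of $\ZZ/\ell g$. If there is only one, then the link is acyclic unless $\sigma$ is that facet.

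Otherwise, each $F_j\setminus\sigma$ after the first meets the union of its predecessors in the simplex $(F_{j-1}\cap F_j)\setminus\sigma$. So the link is contractible unless $\sigma=F_{j-1}\cap F_j$ for some $j$. In that case $|\sigma|=g$, and the link consists of two disjoint simplices.

Thus the nonempty faces give only the positions $(0,g+b)$ and $(1,g)$. By \eqref{eq:descend}, the empty face can give only $(1,0)$ and $(2,0)$.
\end{proof}

A \emph{grouped complex} is a good complex together with a partition of its vertices into faces of size $g$, called \emph{groups}. The strip with its blocks is an example, and disjoint unions of grouped complexes are grouped.

Let $T_0,\dots,T_{\ell-1}$ be disjoint faces of size $g$ in a grouped complex, with no edge joining two of them. To \emph{attach a strip} along these faces, identify $B_k$ with $T_k$ for each $k$ and take the union. By Lemma \ref{lem:glue} the result is a grouped complex, with the same groups.

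Two distinct groups are \emph{joined} if some edge meets both of them. They are \emph{simply joined} if there is exactly one such edge, and \emph{multiply joined} if there are more.

\begin{lem}\label{lem:surplus}
There is a grouped complex in which the number of simply joined pairs is positive and is at least $g^2$ times the number of multiply joined pairs.
\end{lem}
\begin{proof}
We first find a grouped complex with a face $T$ of size $g$ that meets $g$ different groups. Start with the strip and $T=B_0$. Suppose that $T$ meets $j<g$ groups. Take $\ell$ disjoint copies of the complex, and attach a strip along the copies of $T$. The face $B_0\cup\{g+1\}$ of this strip meets $j+1$ groups, and meets one of them at least twice. Deleting a vertex from that group gives a face of size $g$ which meets $j+1$ groups. Repeat until $j=g$.

Let $\Gamma$ be the resulting complex, and suppose that it has $h$ joined pairs. Choose a prime $Q\geq g^2h\ell$. Take disjoint copies $\Gamma_{k,y}$ of $\Gamma$, for $0\leq k<\ell$ and $y\in\FF_Q$. For each of the $Q^2$ affine functions $f\colon\FF_Q\to\FF_Q$, attach a strip along the copies of $T$ in the complexes $\Gamma_{k,f(k)}$, $0\leq k<\ell$. Two different copies of $\Gamma$ are used together by at most one strip, so each attachment is legitimate.

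Since $T$ meets each group at most once, two groups in different copies are joined by at most one edge. Hence there are at least $Q^2$ simply joined pairs and at most $h\ell Q$ multiply joined pairs.
\end{proof}

Suppose that the vertices of each group are labelled by $\ZZ/g$, and that each joined pair has been given an order $(w,w')$. The \emph{pattern} of this pair is the set of $(\alpha,\alpha')\in(\ZZ/g)^2$ such that vertex $\alpha$ of $w$ is adjacent to vertex $\alpha'$ of $w'$. A \emph{bundle} is a set of joined pairs whose patterns partition $(\ZZ/g)^2$.

\begin{lem}\label{lem:bundles}
There is a grouped complex, with labels and orders as above, whose joined pairs can be partitioned into $M\geq1$ bundles.
\end{lem}
\begin{proof}
Take the complex of Lemma \ref{lem:surplus}, with any labels and orders. Say that it has $v$ groups, $h_1$ simply joined pairs and $h_2$ multiply joined pairs. Form the disjoint union of $g^v$ copies, one for each way of adding a constant to the labels in each group.

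In this union, each element of $(\ZZ/g)^2$ is the pattern of exactly $h_1g^{v-2}$ simply joined pairs. By symmetry, each element is missing from the same number of patterns of multiply joined pairs. This number is at most $h_2g^v\leq h_1g^{v-2}$.

So we can complete every multiply joined pair to a bundle using simply joined pairs, with no pair used twice. Among the remaining pairs, all elements of $(\ZZ/g)^2$ occur equally often as patterns. These pairs therefore fall into bundles as well.
\end{proof}

\subsection{Proving Theorem \ref{thm:CM}}

The last step uses Wilson's method of difference families over finite fields.

\begin{thm}[{\cite[Theorem 3]{Wilson}}]\label{thm:wilson}
Let $m$ and $v$ be positive integers, and let $q\equiv1\pmod m$ be a prime that is sufficiently large in terms of $m$ and $v$. Let $H$ be the subgroup of index $m$ in $\FF_q^\times$. For any choice of cosets $H_{ij}$ of $H$, where $1\leq i<j\leq v$, there are $z_1,\dots,z_v\in\FF_q$ with $z_j-z_i\in H_{ij}$ for all $i<j$.
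\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:CM}]
Let $p\geq3$. By \eqref{eq:theta} and Proposition \ref{prop:height}, every Stanley-Reisner ideal with a pure resolution of one of the degree types in Theorem \ref{thm:lower} has height at most $3$. Since $3<p+1$, statement (1) fails.

For $p=1$, a complete intersection of two squarefree monomials of degree $d_1$ has the required properties.

Now let $p=2$. Take $\Gamma$ as in Lemma \ref{lem:bundles}, and number its bundles $0,\dots,M-1$. By Dirichlet's theorem, we can choose a large prime $q\equiv2M+1\pmod{4M}$. Let $\omega$ generate $\FF_q^\times$, and let $H$ be the subgroup of index $2M$. Since $(q-1)/2M$ is odd, we have $-H=\omega^MH$. So any two distinct elements of $\FF_q$ can be ordered as $(y,y')$ in exactly one way such that $y'-y\in\omega^kH$ for some $0\leq k<M$.

By Theorem \ref{thm:wilson}, there are distinct elements $z_w\in\FF_q$, one for each group $w$ of $\Gamma$, such that $z_{w'}-z_w\in\omega^kH$ whenever $(w,w')$ lies in bundle $k$. For $\lambda\in H$ and $\nu\in\FF_q$, let $\Gamma_{\lambda,\nu}$ be the copy of $\Gamma$ obtained by sending vertex $\alpha$ of group $w$ to
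$$(\lambda z_w+\nu,\ \alpha)\in\FF_q\times\ZZ/g .$$
Let $\Delta$ be the union of all these copies, on the vertex set $\FF_q\times\ZZ/g$.

Consider two vertices $(y,\alpha)$ and $(y',\alpha')$ with $y'-y\in\omega^kH$, where $0\leq k<M$. They form an edge of $\Gamma_{\lambda,\nu}$ exactly when some pair $(w,w')$ in bundle $k$ has $(\alpha,\alpha')$ in its pattern and satisfies
$$\lambda z_w+\nu=y,\qquad\lambda z_{w'}+\nu=y' .$$
Exactly one pair in the bundle has $(\alpha,\alpha')$ in its pattern. For this pair, the two equations have a unique solution with $\lambda\in H$. So our two vertices form an edge in exactly one copy.

It follows that a face shared by two copies lies in a single fibre $\{y\}\times\ZZ/g$. A copy that meets a fibre contains the whole fibre as a face. We may therefore add the copies one at a time and apply Lemma \ref{lem:glue}, which shows that $\Delta$ is good.

Every two vertices of $\Delta$ form an edge. So $\Delta$ is connected, its positions are among $(0,g+b)$, $(1,g)$ and $(2,0)$, and $I_{\Delta^*}$ has height at least $3$. The projective dimension of $R/I_{\Delta^*}$ is at most $3$ and is at least the height. Hence both numbers equal $3$, and all three positions occur. Thus $R/I_{\Delta^*}$ is Cohen-Macaulay, and $I_{\Delta^*}$ has a pure resolution of degree type $(g,b)$.
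\end{proof}

\end{document}
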